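\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[letterpaper,margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\1{{\mathbf 1}}
\def\wh{\widehat}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}

\begin{document}

\title{\bf Dirichlet heat kernel estimates for stable-like operators in time-dependent open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\small
Let $X$ be a Markov process on $\R^d$, possibly non-symmetric and time-inhomogeneous, whose transition density is comparable to the $\alpha$-stable one. We obtain sharp two-sided estimates for the transition density of $X$ killed upon leaving an open set $D_t$ that changes with time. No regularity in time is needed: for instance, $D_t$ may lie above a Lipschitz graph that moves discontinuously. The familiar product of two survival probabilities is replaced by their convolution in time, and a new length enters the off-diagonal decay. For the fractional Laplacian in moving $C^{1,\eps}$ sets, we reduce the survival probabilities to those of a one-dimensional stable process above a curve. This gives an integral test for the classical estimates with boundary decay $\delta^{\alpha/2}$, which is necessary and sufficient when the motion is monotone. It also gives explicit estimates for every smooth motion and every $\alpha\in(0,2)$. The main tools are two substitutes for the Cameron--Martin theorem for stable processes.
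\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020).} Primary 60J35, 35K08, 60J76; Secondary 60G52, 35R37.

\medskip
\noindent\textbf{Keywords and Phrases.} Fractional Laplacian, non-symmetric operator, Dirichlet heat kernel, non-cylindrical domain, moving boundary, survival probability.

\section{Introduction}

The behavior of a jump process before it leaves an open set $D\subset\R^d$ is recorded by its Dirichlet heat kernel $p_D$. For the fractional Laplacian $\Delta^{\alpha/2}$, $0<\alpha<2$, in a $C^{1,1}$ open set, Chen, Kim and Song \cite{CKS1} proved that for bounded times
\begin{equation}\label{e:CKS}
p_D(t,x,y)\asymp\Big(1\wedge\frac{\delta_D(x)^{\alpha/2}}{\sqrt t}\Big)\Big(1\wedge\frac{\delta_D(y)^{\alpha/2}}{\sqrt t}\Big)p(t,x,y).
\end{equation}
Here $p$ is the free kernel and $\delta_D$ is the distance to $\partial D$. In $\kappa$-fat sets the same holds with survival probabilities as boundary factors \cite{BGR}. This approximate factorization was extended to large classes of time-homogeneous processes in \cite{CKSV,CS}. Much work has shown that \eqref{e:CKS} survives perturbations of lower order. Gradient terms with $\alpha>1$ are treated in \cite{CKS2}, and H\"older coefficients in \cite{KW,CS}. Chen and Yang \cite{CY}, whose paper is our starting point, treat non-symmetric non-local perturbations.

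In all these results the set stands still. In many problems it moves: it may be bounded by a time-dependent barrier, or be the continuation region of an optimal stopping problem. Boundary regularity for the fractional heat equation in moving domains has been studied in connection with obstacle problems \cite{FRS,Ku}, for motions that respect the scaling $|x|\sim t^{1/\alpha}$. This is a strong restriction. When $\alpha<1$, even a translation at constant speed outruns the process at small scales, and a Brownian displacement does so for every $\alpha$. The motion is then not a perturbation of lower order. This paper gives sharp two-sided estimates without any such restriction.

\medskip
\noindent{\bf Notation.} We fix $d\ge1$ and $\alpha\in(0,2)$. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$. The positive constants $c,C$ may change from line to line, and $a^\pm:=(\pm a)\vee0$.

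\medskip
\noindent{\bf The operators.} Let $p(s,x;t,y)$, $s<t$, be a continuous transition probability density on $\R^d$ satisfying the Chapman--Kolmogorov equation. Our only assumption is that, for some $A\ge1$,
\begin{equation}\label{e:H}
A^{-1}\le p(s,x;t,y)\,\frac{\big((t-s)^{1/\alpha}+|x-y|\big)^{d+\alpha}}{t-s}\le A\qquad\hbox{for }0<t-s\le3 .
\end{equation}
The number $3$ is immaterial. Let $(X,\P_{s,x})$ be the associated Markov process. Condition \eqref{e:H} holds for the operators of \cite{CY} whose jump kernel is comparable to $|x-y|^{-d-\alpha}$, by \cite{CW}. It also holds for symmetric stable-like operators with measurable coefficients \cite{CK}, for the gradient perturbations of \cite{BJ}, and for the time-dependent non-symmetric operators of \cite{CZ}.

\medskip
\noindent{\bf Killed process.} Let $\Omega\subset\R\times\R^d$ be open, with sections $D_t:=\{x:(t,x)\in\Omega\}$. Under $\P_{s,x}$ let $\tau:=\inf\{u\ge s:X_u\notin D_u\}$. The Dirichlet heat kernel of $\Omega$ is
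\[
p_\Omega(s,x;t,y):=p(s,x;t,y)-\E_{s,x}\big[p(\tau,X_\tau;t,y);\tau<t\big],\qquad x\in D_s,\ y\in D_t,
\]
extended by zero to other $x,y$. The forward and backward boundary factors are
\[
S_{s,x}(u):=\int p_\Omega(s,x;s+u,z)\,dz,\qquad \wh S_{t,y}(u):=\int p_\Omega(t-u,z;t,y)\,dz .
\]
The new geometric quantity is the depth to which the moving boundary overruns a point:
\[
h_{s,t}(x):=\sup_{s\le u\le t}\dist(x,D_u),\qquad R_{s,t}(x):=(t-s)^{1/\alpha}+h_{s,t}(x).
\]

\begin{defn}\label{D:fat}
Let $\kappa,t_0\in(0,1]$. The set $\Omega$ is $(\kappa,t_0)$-fat if, whenever $0<t-s\le t_0$ and $x\in D_s\cup D_t$, the number $R=R_{s,t}(x)$ is finite and $B(x,R/\kappa)\cap\bigcap_{s\le u\le t}D_u$ contains a ball of radius $\kappa R$.
\end{defn}

For a cylinder this is the usual fatness. The definition does not limit the speed of the boundary. It holds for any increasing or decreasing family of uniformly fat non-empty subsets of a bounded set. It also holds for $D_t=\{x_d>\phi(t,x_1,\dots,x_{d-1})\}$ if $\phi$ is upper semicontinuous and $L$-Lipschitz in space. In that case one can use the ball $B(x+3(1+L)Re_d,R)$.

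\begin{thm}\label{T:main}
Assume \eqref{e:H} and let $\Omega$ be $(\kappa,t_0)$-fat. For $0<t-s\le t_0$, $x\in D_s$ and $y\in D_t$,
\begin{equation}\label{e:main}
p_\Omega(s,x;t,y)\asymp\frac{\displaystyle\int_s^tS_{s,x}(u-s)\,\wh S_{t,y}(t-u)\,du}{\big((t-s)^{1/\alpha}+|x-y|+h_{s,t}(x)\big)^{d+\alpha}},
\end{equation}
with constants depending only on $d,\alpha,A,\kappa$. If $h_{s,t}(x)\vee h_{s,t}(y)\le K(t-s)^{1/\alpha}$, then, with constants depending also on $K$,
\begin{equation}\label{e:prod}
p_\Omega(s,x;t,y)\asymp S_{s,x}(t-s)\,\wh S_{t,y}(t-s)\,p(s,x;t,y).
\end{equation}
\end{thm}

The product form \eqref{e:prod} is false for fast motions. Suppose that $y$ stays well inside, $|x-y|\asymp1$ and $h_{s,t}(x)\le1$. Then, by \eqref{e:main} and Lemma \ref{L:surv}, the ratio of the two sides of \eqref{e:prod} is comparable to $1+h_{s,t}(x)^\alpha/(t-s)$.

\medskip
\noindent{\bf Boundary behavior.} We next determine the boundary factors for the fractional Laplacian.

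\begin{defn}\label{D:C1}
We call $\Omega$ a moving $C^{1,\eps}$ set if $\Omega=\{\varphi>0\}$, where $\varphi$ is uniformly continuous on $\R\times\R^d$ and its spatial gradient satisfies, for some $\Lambda\ge1$ and $\eps\in(0,1]$,
\[
\Lambda^{-1}\1_{\{|\varphi|\le1/\Lambda\}}\le|\nabla\varphi|\le\Lambda,\qquad|\nabla\varphi(t,y)-\nabla\varphi(s,x)|\le\Lambda(|t-s|+|x-y|)^\eps .
\]
\end{defn}

One example is a ball whose radius is any uniformly continuous function with values in $[1,2]$. Another is a bounded smooth set translated along a path that is H\"older continuous of some order, such as a piece of a Brownian path.

Let $\xi$ be the one-dimensional stable process with $\E e^{i\lambda\xi_u}=e^{-u|\lambda|^\alpha}$. For a curve $g$, and for $(s,x)\in\Omega$, put
\[
\Psi_g(u):=\P\big(g(v)+\xi_v>0\hbox{ for all }v\in[0,u]\big),\qquad
g^\pm_{s,x}(u):=\frac{\varphi(s\pm u,x)}{|\nabla\varphi(s,x)|\vee\Lambda^{-1}} .
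\]
For $a\in\R$ let
\begin{equation}\label{e:gamma}
\Pi_a(t):=\P\big(au^{1/\alpha}+\xi_u>0\hbox{ for all }u\in[1,t]\big),\qquad\gamma(a):=-\lim_{t\to\infty}\frac{\log\Pi_a(t)}{\log t}.
\end{equation}
By Lemma \ref{L:mult} the limit exists, $\gamma(0)=1/2$, and $\gamma(a)=\frac12-\frac1\pi\arctan a$ when $\alpha=1$.

\begin{thm}\label{T:frac}
Let $X$ be the isotropic $\alpha$-stable process and let $\Omega$ be a moving $C^{1,\eps}$ set. Then $\Omega$ is $(\kappa,t_0)$-fat for some $\kappa,t_0$. The following statements hold with constants independent of the points and times involved.
\begin{enumerate}
\item \emph{(Reduction to dimension one.)} For $(s,x)\in\Omega$ and $0<u\le t_0$,
\[
S_{s,x}(u)\asymp\Psi_{g^+_{s,x}}(u),\qquad\wh S_{s,x}(u)\asymp\Psi_{g^-_{s,x}}(u).
\]
\item \emph{(Integral test.)} For $z\in\partial D_s$ let $\omega_{s,z}(u):=\sup_{|v|\le u}\dist(z,\partial D_{s+v})$. If
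\begin{equation}\label{e:Dini}
\sup_{s\in\R,\ z\in\partial D_s}\ \int_0^{t_0}\frac{\omega_{s,z}(u)}{u^{1+1/\alpha}}\,du<\infty,
\end{equation}
then for $0<t-s\le t_0$, $x\in D_s$ and $y\in D_t$,
\begin{equation}\label{e:class}
p_\Omega(s,x;t,y)\asymp\Big(1\wedge\frac{\delta_{D_s}(x)^{\alpha/2}}{\sqrt{t-s}}\Big)\Big(1\wedge\frac{\delta_{D_t}(y)^{\alpha/2}}{\sqrt{t-s}}\Big)p(s,x;t,y).
\end{equation}
If $t\mapsto D_t$ is monotone, then conversely \eqref{e:class} implies \eqref{e:Dini}.
\item \emph{(Smooth motion.)} Suppose $\partial_t^k\varphi$ exists and is bounded for $1\le k\le\lfloor1/\alpha\rfloor+1$. Let $g=g^\pm_{s,x}$ and $a_k:=g^{(k)}(0)/k!$. Put $a:=a_{1/\alpha}$ if $1/\alpha$ is an integer and $a:=0$ otherwise, and let
\[
u_*:=\max_{0\le k<1/\alpha}|a_k|^{\alpha/(1-k\alpha)},\qquad H(u):=\max_{0\le v\le u}\big(g(v)^-\big)^\alpha .
\]
Then for $0<u\le t_0$,
\begin{equation}\label{e:expl}
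\Psi_g(u)\asymp\frac{u}{u+H(u)}\Big(1\wedge\frac{u_*}{u}\Big)^{\gamma(a)}\exp\Big(-\int_0^{u\wedge u_*}\frac{H(v)}{v+H(v)}\,\frac{dv}{v}\Big).
\end{equation}
In \eqref{e:expl} one may also compute $H$ from the Taylor polynomial of $g$ of degree $\lfloor1/\alpha\rfloor$.
\end{enumerate}
\end{thm}

\begin{remark}
Near the boundary, $\delta:=a_0$ is comparable to the distance to the boundary, and $a_1$ is the speed at which the boundary recedes. For $\alpha>1$, \eqref{e:expl} is the classical factor. For $\alpha=1$ it is $(1\wedge\delta/u)^{\gamma(a_1)}$. For $1/2<\alpha<1$, with $\ell:=|a_1|^{1/(1-\alpha)}$, it gives
\[
\Psi_g(t_0)\asymp(\delta+\ell)^{\alpha/2}\quad\hbox{if }a_1\ge0,\qquad\Psi_g(t_0)\asymp\delta\,(\delta+\ell)^{\alpha/2-1}\quad\hbox{if }a_1<0 .
\]
For $\alpha\le1/2$ the acceleration matters too. If $g(u)=\delta-u^2$, the exponent of $\delta$ is $\alpha/2$ for $\alpha>1/2$, is $\gamma(-1)/2$ for $\alpha=1/2$, and is $1/2$ for $\alpha<1/2$. We do not compute $\gamma(a)$ in closed form for $\alpha=1/2,1/3,\dots$ and $a\ne0$.
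\end{remark}

\noindent{\bf Novelty.} We know of no earlier two-sided Dirichlet heat kernel estimates for non-local operators in moving sets, even for $\Delta^{\alpha/2}$ in a shrinking ball. For cylinders, \eqref{e:prod} extends the factorization of \cite{BGR,CKSV,CS} to time-inhomogeneous processes on $\R^d$.

Some of the boundary rates above are known in special cases. A translation at constant speed amounts to a constant drift. For $\alpha=1$ the resulting exponent appears in \cite{CF,FR}. For $\alpha<1$, Zhang and Zhao \cite{ZZ} proved a linear upper bound where a drift points outwards, and showed that there need be no decay where it points inwards.

In dimension one, conditions under which a curve gives the same survival rate as a constant are found in \cite{GN,AKS,AK,DW}. For Brownian motion the integral in \eqref{e:Dini} is Uchiyama's test \cite{U}. Our Propositions \ref{P:stab} and \ref{P:CM} instead compare an \emph{arbitrary} curve with its perturbations, with constants that do not depend on the curve.

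\medskip
\noindent{\bf Strategy.} Under a fast motion the survival probability can drop by an unbounded factor in an instant. Its time integral, the truncated mean exit time, is concave, and we work mainly with that. Comparing survival with the mean exit time through one jump into an interior ball is an idea from \cite{BKK,BGR}.

Translating a stable process by a non-zero continuous function makes its law singular, so Girsanov's theorem cannot straighten a boundary. Aurzada, Kramm and Savov \cite{AKS,AK} compensate a moving boundary by altering the jumps instead. We follow this principle, but alter exactly \emph{one} jump at each dyadic scale. The total cost is then a constant factor.

\medskip
Sections \ref{S:2} and \ref{S:3} contain the basic estimates and the duality. Theorem \ref{T:main} is proved in Section \ref{S:4}. The three parts of Theorem \ref{T:frac} are proved in Sections \ref{S:5}, \ref{S:6} and \ref{S:7}.

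\section{Preliminaries}\label{S:2}

In Sections \ref{S:2}--\ref{S:4} constants depend only on $d,\alpha,A,\kappa$. We shift time so that $s=0$, fix $t\in(0,1]$, and consider the process on $[0,t]$. By continuity of $p$ and \eqref{e:H}, the space-time process is Feller. Hence $X$ can be taken c\`adl\`ag, strong Markov and quasi-left-continuous. Filtrations satisfy the usual conditions. Write $\P_x:=\P_{0,x}$ and $\sigma_r:=\inf\{u:|X_u-X_0|\ge r\}$.

\begin{lemma}\label{L:basic}
Let $0\le u<v\le t$, $x,z\in\R^d$ and $r>0$.
\begin{enumerate}
\item $\P_{u,z}(\sup_{[u,v]}|X-z|\ge r)\lesssim(v-u)r^{-\alpha}$.
\item If $v-u\le Kr^\alpha$, then $\P_{u,z}(\sup_{[u,v]}|X-z|\le r)\ge c(K)>0$.
\item For every non-negative predictable random function $\Phi(u,w)$,
\[
\E_x\sum_{0<u\le t}\Phi(u,X_u)\1_{\{X_u\ne X_{u-}\}}\asymp\E_x\int_0^t\!\!\int\frac{\Phi(u,w)}{|w-X_{u-}|^{d+\alpha}}\,dw\,du .
\]
\end{enumerate}
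\end{lemma}

\begin{proof}
(i) By \eqref{e:H}, an increment over a time at most $v-u$ exceeds $r/4$ with probability $\lesssim(v-u)r^{-\alpha}$. Apply this at time $u$ and, by the strong Markov property, at the exit time from $B(z,r/2)$.

(ii) Cut $[u,v]$ into at most $1+K/\theta$ steps of length at most $\theta r^\alpha$, where $\theta\le1$. By \eqref{e:H}, a step that starts in $B(z,r/2)$ ends there with probability at least $c_0>0$, where $c_0$ does not depend on $\theta$. By (i), for small $\theta$ the displacement during a step reaches $r/2$ with probability at most $c_0/2$. Now use the Markov property.

(iii) Let $0\le f\in C_c(\R^d\setminus\{0\})$ and let $(u_i)$ divide $[a,b]\subset[0,t]$ into $n$ equal parts. As $n\to\infty$, the sum $\sum_if(X_{u_{i+1}}-X_{u_i})$ converges to $\sum_{a<u\le b}f(X_u-X_{u-})$. By \eqref{e:H}, for large $n$ the conditional mean of the $i$th term given $\mathcal F_{u_i}$ is comparable to $\frac{b-a}n\int f(z)|z|^{-d-\alpha}dz$. In particular the sums are bounded in $L^2$. This proves (iii) for $\Phi(u,w)=\1_F\1_{(a,b]}(u)f(w-X_{u-})$ with $F\in\mathcal F_a$. The general case follows by a monotone class argument.
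\end{proof}

We say that a stopping time $\zeta$ has \emph{rate at most $c$} if $\P(\zeta\le T)\le c\,\E T$ for every stopping time $T\le t$. For exit times $T$ of open sets, part (ii) below is proved in \cite{CC,CS} by a box argument.

\begin{lemma}\label{L:rate}
\begin{enumerate}
\item If $\zeta_k$ has rate at most $c_k$ and $\zeta=\inf_k\zeta_k$, then $\E T\le(1+t\sum_kc_k)\,\E[T\wedge\zeta]$ for every stopping time $T\le t$.
\item Under $\P_x$, the time $\sigma_r$ has rate at most $Cr^{-\alpha}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\eta>0$ we have $\{\zeta<T\}\subset\bigcup_k\{\zeta_k\le T\wedge(\zeta+\eta)\}$. Letting $\eta\downarrow0$ gives $\P(\zeta<T)\le\sum_kc_k\,\E[T\wedge\zeta]$. Also $\E T\le\E[T\wedge\zeta]+t\,\P(\zeta<T)$.

(ii) Let $\pi(r):=\P_x(\sigma_r\le T)$ and $\theta>0$. If $\sigma_r\le T$, then one of three things happens. Either $T>\theta r^\alpha$; or $X$ has a jump of size at least $r/4$ in $(0,T]$; or $\sigma_{r/2}\le T$ and $X$ moves by at least $r/4$ within time $\theta r^\alpha$ after $\sigma_{r/2}$. By Markov's inequality and Lemma \ref{L:basic},
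\[
\pi(r)\le(\theta^{-1}+C)r^{-\alpha}\E_xT+C\theta\,\pi(r/2).
\]
Choose $C\theta=1/8$ and iterate. Since $2^\alpha<8$ and $\pi\le1$, we get $\pi(r)\lesssim r^{-\alpha}\E_xT$.
\end{proof}

\section{Process killed upon leaving a moving set}\label{S:3}

\subsection{Continuity and survival}

By the strong Markov property, $p_\Omega$ is the transition density of the killed process. It is continuous in the space variables, by the argument of \cite[Section 3]{CY}, which we recall. Put $k_u(z,y):=\E_{u,z}[p(\tau,X_\tau;v,y);\tau<v]$, with $y$ in a compact subset of $D_v$. Since $(\tau,X_\tau)\notin\Omega$, the integrand is bounded by \eqref{e:H}. So $k_u$ is bounded and continuous in $y$. The function $\int p(u,z;u+\eta,w)k_{u+\eta}(w,y)\,dw$ is jointly continuous in $(z,y)$. It differs from $k_u(z,y)$ by at most a constant times $\P_{u,z}(\tau\le u+\eta)$, which tends to $0$ with $\eta$, locally uniformly in $z\in D_u$. Hence $p_\Omega(u,\cdot\,;v,\cdot)$ is continuous on $D_u\times D_v$. By dominated convergence, $x\mapsto\P_x(\tau>u)$ is continuous on $D_0$.

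Let $m_x(u):=\E_x[\tau\wedge u]=\int_0^u\P_x(\tau>v)\,dv$. This function of $u$ is concave.

\begin{lemma}\label{L:surv}
Let $x\in D_0$ and $R=R_{0,t}(x)<\infty$. Then $\P_x(\tau>t)\lesssim m_x(t)R^{-\alpha}$. If $B\subset B(x,R/\kappa)\cap\bigcap_{0\le u\le t}D_u$ is a ball of radius at least $\kappa R/4$, then
\begin{equation}\label{e:ball}
\P_x(\tau>u,\ X_u\in B)\gtrsim m_x(u)R^{-\alpha}\qquad\hbox{for }0<u\le t .
\end{equation}
In particular, $\P_x(\tau>t)\asymp m_x(t)R^{-\alpha}$ if $\Omega$ is $(\kappa,t_0)$-fat and $t\le t_0$.
\end{lemma}

\begin{proof}
Clearly $t\,\P_x(\tau>t)\le m_x(t)$. If $h=h_{0,t}(x)>0$, then $\tau>t$ forces $\sigma_{h/2}\le\tau\wedge t$. So the upper bound follows from Lemma \ref{L:rate}(ii).

Let $\rho$ be the radius of $B$. Choose $z$ with $B(z,\rho/4)\subset B$ and $|z-x|\ge3\rho/4$, and put $\sigma:=\sigma_{\rho/4}$. A jump into $B(z,\rho/8)$ during $(0,\tau\wedge\sigma\wedge u]$ can occur only at time $\sigma$. By Lemma \ref{L:basic}(iii), it occurs with probability $\gtrsim R^{-\alpha}\E_x[\tau\wedge\sigma\wedge u]$. Since $t\lesssim\rho^\alpha$, Lemma \ref{L:rate} shows that this is $\gtrsim R^{-\alpha}m_x(u)$. By Lemma \ref{L:basic}(ii), with conditional probability at least $c$ the process then stays within $\rho/8$ of $X_\sigma$ until time $t$. On this event $\tau>u$ and $X_u\in B$.
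\end{proof}

\subsection{Duality}

A dual process is easy to construct if it is allowed to be time-inhomogeneous. The function $\varpi(u,z):=\int p(-1,w;u,z)\,dw$ is continuous and comparable to $1$ for $-1<u\le2$. By the Chapman--Kolmogorov equation,
\[
\wh p(u,y;v,z):=\frac{\varpi(t-v,z)\,p(t-v,z;t-u,y)}{\varpi(t-u,y)}
\]
is a continuous transition probability density for times in a neighborhood of $[0,t]$. It satisfies \eqref{e:H} there, with another constant. Let $\wh X$ be the associated process and $\wh\tau$ its exit time from the sets $\wh D_u:=D_{t-u}$. Everything proved so far applies to $\wh X$, and we mark the corresponding objects with a hat.

\begin{lemma}\label{L:dual}
Let $0\le u<v\le t$ and $f_1,f_2\ge0$. Let $\Gamma$ be a measurable property of paths of duration $v-u$ that is unchanged by time reversal. Then
\[
\int f_1(z)\,\E_{u,z}[f_2(X_v);\tau>v,\Gamma]\,dz\asymp\int f_2(y)\,\wh\E_{t-v,y}[f_1(\wh X_{t-u});\wh\tau>t-u,\Gamma]\,dy .
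\]
Moreover, for every $y\in D_t$ and every Borel set $W$,
\begin{equation}\label{e:dual}
\int_Wp_\Omega(u,z;t,y)\,dz\asymp\wh\P_y(\wh\tau>t-u,\ \wh X_{t-u}\in W).
\end{equation}
\end{lemma}

\begin{proof}
Start $X$ at time $u$ with the measure $\varpi(u,z)dz$ and reverse it from time $v$. Comparing finite-dimensional distributions, we see that the right-continuous version of the reversed path has the law of $\wh X$ started at time $t-v$ with the measure $\varpi(v,y)dy$.

By quasi-left-continuity, the exit times from relatively compact open sets increasing to $\Omega$ converge to $\tau$. So $\{\tau>v\}$ is almost surely the event that the graph of the path is relatively compact in $\Omega$. The same holds for $\wh X$, and these two events correspond under reversal. This gives the first claim. It implies $p_\Omega(u,z;t,y)\asymp\wh p_{\wh\Omega}(0,y;t-u,z)$ almost everywhere, hence everywhere by continuity. Integration over $W$ gives \eqref{e:dual}.
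\end{proof}

\section{Heat kernel estimates}\label{S:4}

We prove Theorem \ref{T:main}. Let $t\le t_0$, $x\in D_0$ and $y\in D_t$. Put
\[
S(u):=\P_x(\tau>u),\qquad\wh S_y(u):=\wh\P_y(\wh\tau>u),\qquad I:=\int_0^tS(u)\wh S_y(t-u)\,du,
\]
and $m:=m_x(t)$, $\wh m:=\wh m_y(t)$, $h:=h_{0,t}(x)$, $r:=t^{1/\alpha}+|x-y|+h$. By \eqref{e:dual}, $\wh S_y\asymp\wh S_{t,y}$. So \eqref{e:main} says that $p_\Omega(0,x;t,y)\asymp r^{-d-\alpha}I$.

Since $h_{0,t}$ is $1$-Lipschitz, both $R_{0,t}(x)$ and $R_{0,t}(y)$ are at most $r$. By Lemma \ref{L:surv} and the monotonicity of $S$ and $\wh S_y$,
\begin{equation}\label{e:I}
I\ge S(t)\wh m\gtrsim m\wh m\,r^{-\alpha},\qquad tS(t)\wh S_y(t)\le I\le m\wh S_y(t/2)+S(t/2)\wh m\le\frac{4m\wh m}t .
\end{equation}
Under the hypothesis of \eqref{e:prod}, Lemma \ref{L:surv} gives $m\asymp tS(t)$ and $\wh m\asymp t\wh S_y(t)$. Thus \eqref{e:prod} follows from \eqref{e:main} and \eqref{e:I}.

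\subsection{Upper bound}

If $r\le4t^{1/\alpha}$, the Chapman--Kolmogorov equation and \eqref{e:I} give
\[
p_\Omega(0,x;t,y)\lesssim S(t/3)\,t^{-d/\alpha}\,\wh S_y(t/3)\lesssim m\wh m\,t^{-2-d/\alpha}\lesssim r^{-d-\alpha}I .
\]
Now let $r>4t^{1/\alpha}$. Let $B\subset D_t$ be a ball with center $y$ and radius at most $r/8$. Put
\[
F:=\{\tau>t,\ X_t\in B\},\qquad N:=\lceil2+d/\alpha\rceil,\qquad\rho:=\frac r{64N},\qquad\vartheta:=(tr^{-\alpha})^N .
\]
Since $h\vee|x-y|\ge3r/8$, on $F$ we have $\sup_{[0,t]}|X-x|\ge r/4$. Let $J_1,\dots,J_4$ be the four closed quarters of $[0,t]$. Let $\Gamma_i$ be the event that during $J_i$ the path has no jump larger than $\rho$ and its range has diameter at least $4N\rho=r/16$. On $F$, either some jump is larger than $\rho$ or some $\Gamma_i$ occurs.

By the strong Markov property, Lemma \ref{L:basic}(iii) and \eqref{e:dual}, the probability of $F$ together with a jump larger than $\rho$ is at most
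\begin{equation}\label{e:big}
C\rho^{-d-\alpha}\int_0^tS(u)\int\!\!\int_Bp_\Omega(u,z;t,w)\,dw\,dz\,du\lesssim r^{-d-\alpha}\int_B\int_0^tS(u)\wh S_w(t-u)\,du\,dw .
\end{equation}

Let $P_i$ be the transition operator of the killed process over $J_i$. Let $Q_i$ be the same operator with the extra restriction $\Gamma_i$. Consider the successive times in $J_i$ at which the path has moved by at least $\rho$ since the previous such time. On $\Gamma_i$ each of these moves has length at most $2\rho$, so there are at least $N$ of them. Apply Lemma \ref{L:rate}(ii) to the first move, which occurs before $\tau$, and Lemma \ref{L:basic}(i) to the others. This gives
\[
Q_11(x)\lesssim\vartheta\,m/t,\qquad\|Q_i\|_{L^\infty\to L^\infty}\lesssim\vartheta .
\]
The same argument for $\wh X$, combined with Lemma \ref{L:dual}, gives
\[
\|Q_4\1_B\|_{L^1}\lesssim\frac\vartheta t\int_B\wh m_w(t)\,dw,\qquad\|Q_i\|_{L^1\to L^1}\lesssim\vartheta .
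\]
These four bounds hold for $P_i$ without the factor $\vartheta$. Also $\|P_i\|_{L^1\to L^\infty}\lesssim t^{-d/\alpha}$.

We have $\P_x(F\cap\Gamma_i)=K_1K_2K_3K_4\1_B(x)$, where $K_i=Q_i$ and $K_j=P_j$ for $j\ne i$. At least one of $K_2,K_3$ is a $P_j$. Therefore
\begin{equation}\label{e:small}
\P_x(F\cap\Gamma_i)\le K_11(x)\,\|K_2K_3\|_{L^1\to L^\infty}\|K_4\1_B\|_{L^1}\lesssim\vartheta\,t^{-2-d/\alpha}\,m\int_B\wh m_w(t)\,dw .
\end{equation}
Here $\vartheta\,t^{-2-d/\alpha}\le r^{-d-2\alpha}$. Add \eqref{e:big} and \eqref{e:small}, divide by $|B|$ and shrink $B$ to $y$. By continuity and \eqref{e:I},
\[
p_\Omega(0,x;t,y)\lesssim r^{-d-\alpha}I+m\wh m\,r^{-d-2\alpha}\lesssim r^{-d-\alpha}I .
\]

\subsection{Lower bound}

For $0<\rho\le r$ put $S^\rho(u):=\P_x(\tau\wedge\sigma_\rho>u)$ and $W_\rho:=\{z:\rho\le|z-x|\le2r/\kappa\}$. We claim that
\begin{equation}\label{e:low}
p_\Omega(0,x;t,y)\gtrsim r^{-d-\alpha}\int_0^tS^\rho(u)\,\wh\P_y\big(\wh\tau>t-u,\ \wh X_{t-u}\in W_\rho\big)\,du .
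\end{equation}
Indeed, during $(0,\tau\wedge\sigma_\rho]$ there is at most one jump into $W_\rho$, and its size is at most $3r/\kappa$. By the strong Markov property at $\sigma_\rho$ and Lemma \ref{L:basic}(iii),
\[
p_\Omega(0,x;t,w)\gtrsim r^{-d-\alpha}\int_0^tS^\rho(u)\int_{W_\rho}p_\Omega(u,z;t,w)\,dz\,du\qquad\hbox{for a.e. }w\in D_t .
\]
By continuity and Fatou's lemma this holds at $w=y$. Now \eqref{e:dual} gives \eqref{e:low}.

\smallskip
\emph{Step 1.} Let $R=R_{0,t}(y)$ and $\rho=\kappa t^{1/\alpha}/4$. The ball that Definition \ref{D:fat} provides for $y$ contains a ball of radius $\kappa R/4$ at distance at least $\kappa R/2$ from $x$. This smaller ball lies in $W_\rho$. By \eqref{e:ball} for $\wh X$ and concavity, the probability in \eqref{e:low} is $\gtrsim\wh m\,r^{-\alpha}$ for $u\le t/2$. By Lemma \ref{L:rate}, $\int_0^{t/2}S^\rho(u)\,du\gtrsim m$. Hence
\begin{equation}\label{e:two}
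p_\Omega(0,x;t,y)\gtrsim m\wh m\,r^{-d-2\alpha}.
\end{equation}
By \eqref{e:I}, this finishes the proof if $t^{1/\alpha}\ge2r/5$.

\smallskip
\emph{Step 2.} Let $t^{1/\alpha}<2r/5$ and take $\rho=r/40$. Define $\wh S^\rho$ from $\wh X$ and $y$ in the same way as $S^\rho$, and put $I^\rho:=\int_0^tS^\rho(u)\wh S^\rho(t-u)\,du$. By Lemma \ref{L:rate}(ii), $S\le S^\rho+Cmr^{-\alpha}$ and $\wh S_y\le\wh S^\rho+C\wh mr^{-\alpha}$ on $[0,t]$. Thus $I\le I^\rho+Cm\wh mr^{-\alpha}$. In view of \eqref{e:two}, it remains to show that $p_\Omega(0,x;t,y)\gtrsim r^{-d-\alpha}I^\rho$.

If $|x-y|\ge r/10$, then $B(y,\rho)\subset W_\rho$, and this follows from \eqref{e:low}. Otherwise $h>r/2$. Then there is $u_0\in[0,t]$ such that both $B(x,\rho)$ and $B(y,\rho)$ miss $D_{u_0}$. So $S^\rho(u)=0$ for $u\ge u_0$ and $\wh S^\rho(t-u)=0$ for $u\le u_0$, that is, $I^\rho=0$. This proves Theorem \ref{T:main}.\qed

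\section{Reduction to dimension one}\label{S:5}

From now on $Z$ is the isotropic stable process with $\E e^{i\lambda\cdot Z_u}=e^{-u|\lambda|^\alpha}$. For a unit vector $n$, the process $n\cdot Z$ has the law of $\xi$. For a c\`adl\`ag function $g$ with $g(0)>0$, let
\[
\tau_g:=\inf\{u:g(u)+\xi_u\le0\},\qquad m_g(t):=\int_0^t\Psi_g(u)\,du,\qquad R_g(t):=t^{1/\alpha}+\sup_{u\le t}g(u)^- .
\]
With constants depending only on $\alpha$, for all $t,z>0$ and $R=R_g(t)$,
\begin{gather}
\Psi_g(t)\asymp\P(\tau_g>t,\ 4R<\xi_t<7R)\asymp m_g(t)R^{-\alpha},\label{e:1d}\\
\P(\tau_g>t,\ |\xi_t|\ge z)\lesssim m_g(t)z^{-\alpha}.\label{e:tail}
\end{gather}
Indeed, by scaling we may take $t=1$. The proof of Lemma \ref{L:surv} does not use that $\Omega$ is open. Applied with $D_u=(-g(u),\infty)$, $x=0$, $\kappa=1/7$ and $B=(4R,7R)$, it gives \eqref{e:1d}. Lemma \ref{L:rate}(ii) gives \eqref{e:tail}.

Our first substitute for the Cameron--Martin theorem says that adapted errors of lower order do not affect mean exit times. Put $\Theta_u:=u^{1/\alpha}+\sup_{v\le u}|Z_v|$.

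\begin{proposition}\label{P:stab}
Let $K,\beta>0$, $t\le1$, $|n|=1$, and let $g$ be continuous with $g(0)>0$. Let $Y$ be a c\`adl\`ag process adapted to $Z$ such that
\[
|Y_u-g(u)-n\cdot Z_u|\le K\Theta_u^{1+\beta}\qquad\hbox{whenever }u\le t\hbox{ and }\Theta_u\le1 .
\]
Let $\tau_Y:=\inf\{u:Y_u\le0\}$. Then $\E[\tau_Y\wedge t]\asymp m_g(t)$, with constants depending only on $d,\alpha,K,\beta$.
\end{proposition}

\begin{proof}
Put
\[
u_k:=k^22^{-k\alpha},\qquad r_k:=k^32^{-k},\qquad b_k:=K\big(u_k^{1/\alpha}+\sqrt d\,r_k\big)^{1+\beta}.
\]
Then $\sum_k2^kb_k<\infty$. Fix $k_0\ge1$ such that $u_k^{1/\alpha}+\sqrt d\,r_k\le1$ for $k\ge k_0$.

The L\'evy density of $Z$ equals $c_1\int_0^\infty\lambda^{d+\alpha-1}e^{-\lambda|z|}d\lambda$. Let $\nu_k(z)$ be the contribution of $\lambda\in[2^k,2^{k+1})$. It has total mass $c_22^{k\alpha}$, and
\begin{equation}\label{e:loglip}
\nu_k(z+w)\le\exp(2^{k+1}|w|)\,\nu_k(z)\qquad\hbox{for }z,w\in\R^d .
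\end{equation}
The contribution of $\lambda<2^{k_0}$ also has finite mass. Accordingly we realize $Z=Z^\circ+\sum_{k\ge k_0}Z^k$ as a sum of independent symmetric compound Poisson processes, and we use their joint filtration. The series converges locally uniformly almost surely, because $\E|Z^k_1|^2=c\,2^{k(\alpha-2)}$. Let $T_\circ$ and $T_k$ be the first jump times of $Z^\circ$ and $Z^k$. Put
\[
V_u:=\sum_{k\ge k_0}b_k\1_{\{T_k\le u\}},\qquad\tau^\pm:=\inf\{u:g(u)+n\cdot Z_u\pm V_u\le0\}.
\]

\emph{Step 1: the shift has bounded cost.} The process $Z\pm nV$ is obtained by adding $\pm b_kn$ to the first jump of each $Z^k$. These jumps are independent of each other, of all jump times and of the other jumps. Their densities are proportional to $\nu_k$. By \eqref{e:loglip}, the laws of the shifted and the unshifted sequence are comparable, with constant $\exp(\sum2^{k+1}b_k)$. This holds first on cylinder sets and hence on all measurable sets. Therefore
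\begin{equation}\label{e:shift}
\E[\tau^\pm\wedge t]\asymp m_g(t).
\end{equation}

\emph{Step 2: exceptional times.} For $k>k_0$ let $W^k:=\sum_{j\ge k}Z^j$, with coordinates $W^{k,i}$. Define
\begin{itemize}
\item $\zeta_k:=u_k$ if $T_{k-1}>u_k$, and $\zeta_k:=\infty$ otherwise;
\item $\zeta_{k,i}:=\inf\{u\le u_k:|W^{k,i}_u|\ge r_k\}$, with $\inf\emptyset=\infty$.
\end{itemize}
Let $\zeta$ be the infimum of $T_\circ$, $T_{k_0}$ and all these times. We show that their rates are summable. The rates of $T_\circ$ and $T_{k_0}$ are at most the corresponding Poisson intensities. Let $T\le t$ be a stopping time. If $\zeta_k\le T$, then $T>u_k/2$ and $Z^{k-1}$ does not jump in $(u_k/2,u_k]$. These two events are independent, so
\[
\P(\zeta_k\le T)\le2u_k^{-1}e^{-ck^2}\,\E T .
\]
By scaling, $\psi:=\int(\cosh(2^{k-1}z_i)-1)\sum_{j\ge k}\nu_j(z)\,dz=c_32^{k\alpha}$ with $c_3<\infty$. The process $e^{-\psi u}\cosh(2^{k-1}W^{k,i}_u)$ is a martingale. Optional stopping at $T':=T\wedge\zeta_{k,i}\wedge u_k$ gives
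\[
\E\big[e^{-\psi T'}\big(\cosh(2^{k-1}W^{k,i}_{T'})-1\big)\big]=\E[1-e^{-\psi T'}]\le\psi\,\E T .
\]
Hence $\zeta_{k,i}$ has rate at most $c_32^{k\alpha}e^{c_3k^2}/(\cosh(k^3/2)-1)$. Both bounds are summable in $k$. By Lemma \ref{L:rate}(i),
\begin{equation}\label{e:zeta}
\E T\lesssim\E[T\wedge\zeta]\qquad\hbox{for every stopping time }T\le t .
\end{equation}

\emph{Step 3: the shift dominates the error before $\zeta$.} Let $0<u<\zeta$. For large $k$ we have $u_k\le u$, and so $T_{k-1}\le u$. Let $k$ be the smallest index with $T_k\le u$. Then $k>k_0$ and $T_{k-1}>u$. It follows that $u<u_k$, since otherwise $\zeta_k=u_k\le u$. Moreover $Z=W^k$ on $[0,u]$, and $u<\zeta_{k,i}$ for all $i$. Thus $\Theta_u\le u_k^{1/\alpha}+\sqrt d\,r_k\le1$ and $K\Theta_u^{1+\beta}\le b_k\le V_u$.

Consequently $\tau_Y\wedge t\wedge\zeta\le\tau^+$ and $\tau^-\wedge t\wedge\zeta\le\tau_Y$. By \eqref{e:zeta}, $\E[\tau^-\wedge t]\lesssim\E[\tau_Y\wedge t]\lesssim\E[\tau^+\wedge t]$. Now apply \eqref{e:shift}.
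\end{proof}

\begin{proof}[Proof of fatness and of Theorem \ref{T:frac}(i)]
Fix $r_0\in(0,1]$ with $\Lambda(2r_0)^\eps\le1/(2\Lambda)$. If $|\varphi(s,x)|\le1/\Lambda$ and $n=\nabla\varphi(s,x)/|\nabla\varphi(s,x)|$, then
\begin{equation}\label{e:dir}
n\cdot\nabla\varphi(u,z)\ge1/(2\Lambda)\qquad\hbox{for }|u-s|\le r_0,\ |z-x|\le r_0 .
\end{equation}
Moving along $\pm n$, we obtain
\begin{equation}\label{e:dist}
|\varphi(s,x)|/\Lambda\le\dist(x,\partial D_s)\le2\Lambda|\varphi(s,x)|\qquad\hbox{if }|\varphi(s,x)|\le r_0/(2\Lambda).
\end{equation}
Let $\eta:=r_0/(15\Lambda^3)$. Choose $t_0\le r_0\wedge\eta^\alpha$ such that $|\varphi(u,\cdot)-\varphi(s,\cdot)|\le\eta$ for $|u-s|\le t_0$.

Let $0<t-s\le t_0$ and $x\in D_s$; the case $x\in D_t$ is symmetric. By \eqref{e:dist}, $\dist(x,D_u)\asymp\varphi(u,x)^-$ for $u\in[s,t]$, and $R:=R_{s,t}(x)\le3\Lambda\eta$. If $\varphi(s,x)>1/\Lambda$, then $B(x,R)\subset D_u$ for all $u\in[s,t]$. Otherwise \eqref{e:dir} gives $\varphi(u,\cdot)\ge-\Lambda R+\frac52\Lambda R-\Lambda R>0$ on $B(x+5\Lambda^2Rn,R)$. So $\Omega$ is $(1/(6\Lambda^2),t_0)$-fat.

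Let $g=g^+_{s,x}$. If $\varphi(s,x)>1/\Lambda$, then $g\ge1/(2\Lambda^2)$ and $B(x,1/(2\Lambda^2))\subset D_{s+u}$ for $u\le t_0$. Both sides in (i) are then comparable to $1$. Otherwise let $Y_u:=\varphi(s+u,x+Z_u)/|\nabla\varphi(s,x)|$, so that $S_{s,x}(u)=\P(\tau_Y>u)$. When $\Theta_u\le1$,
\[
|Y_u-g(u)-n\cdot Z_u|\le\Lambda^2(u+|Z_u|)^\eps|Z_u|\le2\Lambda^2\,\Theta_u^{1+\eps(\alpha\wedge1)} .
\]
Also $R_{s,s+u}(x)\asymp R_g(u)$. By Lemma \ref{L:surv}, Proposition \ref{P:stab} and \eqref{e:1d},
\[
S_{s,x}(u)\asymp\E[\tau_Y\wedge u]\,R_g(u)^{-\alpha}\asymp m_g(u)R_g(u)^{-\alpha}\asymp\Psi_g(u).
\]
Here $\varpi\equiv1$ and $\wh X$ is again isotropic stable, so the same proof applies to $\wh S_{s,x}$.
\end{proof}

\section{The integral test}\label{S:6}

We use two classical facts. First, let $Y$ be a strictly stable process on $\R$ with jumps of both signs. By \cite[Proposition VIII.2]{Be},
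\begin{equation}\label{e:Bing}
\P\big(Y_u>-1\hbox{ for all }u\le t\big)\asymp t^{-\P(Y_1<0)}\qquad\hbox{for }t\ge1 .
\end{equation}
In particular $\Psi_\delta(u)\asymp1\wedge\delta^{\alpha/2}u^{-1/2}$ for constants $\delta>0$. Second, $y^{\alpha/2}$ is invariant for the killed process: $\E[(\delta+\xi_u)^{\alpha/2};\tau_\delta>u]=\delta^{\alpha/2}$. See \cite[Lemma 1]{CD}.

Here is the second substitute for the Cameron--Martin theorem.

\begin{proposition}\label{P:CM}
Let $f\ge0$ be bounded, non-decreasing and right-continuous on $[0,\infty)$, and zero near $0$. Put $\mathcal I(f):=\int_0^\infty f(u)u^{-1-1/\alpha}du$. For every compact interval $J\subset[0,\infty)$ and every c\`adl\`ag $g$,
\[
\P(g+f+\xi>0\hbox{ on }J)\le e^{C\,\mathcal I(f)}\,\P(g+\xi>0\hbox{ on }J),\qquad C=C(\alpha).
\]
\end{proposition}

\begin{proof}
By applying the result $n$ times to $f/n$, we may assume $\mathcal I(f)\le1$. Then $f(u)\le u^{1/\alpha}/\alpha$. Let $U$ be the set of paths $w$ with $g+w>0$ on $J$. For $k\in\mathbb Z$ let
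\[
\mu_k(z):=c_02^{k(1+\alpha)}(1+2^kz)^{-4}\1_{\{z>0\}},
\]
with $c_0$ so small that $\sum_k\mu_k$ is at most the L\'evy density of $\xi$. Write $\xi=\xi'+\sum_{|k|\le N}\xi^k$ with independent summands, where $\xi^k$ is compound Poisson with L\'evy density $\mu_k$. The first jump time $T_k$ of $\xi^k$ is exponential with parameter $c_02^{k\alpha}/3$. Let $\mathbf T:=(T_k)_{|k|\le N}$, and put
\[
b_{-N}:=\sup f,\qquad b_k:=f(T_{k-1})\ \hbox{ for }k>-N,\qquad V_u:=\sum_{|k|\le N}b_k\1_{\{T_k\le u\}} .
\]
If $u\ge T_N$ and $k$ is the smallest index with $T_k\le u$, then $V_u\ge b_k\ge f(u)$. Hence $V\ge f$ on the event $\{f(T_N)=0\}$, whose probability tends to $1$ as $N\to\infty$.

Adding $V$ moves the first jump of $\xi^k$ up by $b_k$. Since $\mu_k(z-b)\le(1+2^kb)^4\mu_k(z)$ for $b\ge0$,
\[
\P(\xi+V\in U\mid\mathbf T)\le\prod_k(1+2^kb_k)^4\ \P(\xi\in U\mid\mathbf T).
\]
The product is non-decreasing in each $T_k$. The last probability is non-increasing in each $T_k$, because increasing $T_k$ delays the non-decreasing path $\xi^k$. By Harris' inequality for independent variables, the two factors are negatively correlated. Therefore
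\[
\P(\xi+V\in U)\le(1+2^{-N}\sup f)^4\prod_{-N<k\le N}\E\big[(1+2^kf(T_{k-1}))^4\big]\ \P(\xi\in U).
\]
Since $(1+x)^4-1\le4x(1+x)^3$, the logarithm of the last product is at most
\[
C\int_0^\infty f(u)\sum_{k\in\mathbb Z}2^{k(1+\alpha)}(1+2^ku^{1/\alpha})^3e^{-c2^{k\alpha}u}\,du\le C\,\mathcal I(f).
\]
Let $N\to\infty$.
\end{proof}

The next lemma shows that the integral $\mathcal I$ is the right one.

\begin{lemma}\label{L:conv}
Let $f$ be continuous and non-decreasing on $[0,1]$ with $f(0)=0$. Put $\mathcal J:=\int_0^1(f(u)\wedge u^{1/\alpha})u^{-1-1/\alpha}du\in[0,\infty]$. With constants depending only on $\alpha$,
\[
\liminf_{\delta\downarrow0}\frac{\Psi_{\delta+f}(1)}{\delta^{\alpha/2}}\ge ce^{c\mathcal J},\qquad\limsup_{\delta\downarrow0}\frac{\Psi_{\delta-f}(1)}{\delta^{\alpha/2}}\le Ce^{-c\mathcal J}.
\]
\end{lemma}

\begin{proof}
By monotonicity we may assume $f(u)\le u^{1/\alpha}$. Let $u_k:=2^{-k}$, $\Delta_k:=f(u_k)-f(u_{k+1})$ and $e_k:=\Delta_ku_k^{-1/\alpha}\in[0,1]$. Then $\mathcal J\lesssim\sum_{k\ge0}f(u_k)u_k^{-1/\alpha}\lesssim1+\sum_{k\ge1}e_k$.

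Fix $N$ and $\delta\le u_N^{1/\alpha}$. Let $f_N:=\sum_{k=1}^N\Delta_k\1_{[u_k,1]}\le f$ and $g:=\delta\pm f_N$. For $0\le k\le N$ let $\pi_k$ be the law of $g(u_k-)+\xi_{u_k}$ on the event $\{\tau_g\ge u_k\}$, and put $M_k:=\int y^{\alpha/2}\pi_k(dy)$. The curve $g$ is constant between the times $u_k$. So the invariance of $y^{\alpha/2}$ gives
\[
M_N=\delta^{\alpha/2},\qquad M_{k-1}=\int\big((y\pm\Delta_k)^+\big)^{\alpha/2}\pi_k(dy).
\]
On $[0,u_k]$ we have $-u_k^{1/\alpha}\le g\le2u_k^{1/\alpha}$. Apply \eqref{e:1d} and \eqref{e:tail} to $g$ with its jump at $u_k$ removed. This gives
\[
M_k\asymp u_k^{-1/2}m_g(u_k)\asymp u_k^{1/2}\,\pi_k\big([2u_k^{1/\alpha},16u_k^{1/\alpha}]\big).
\]
Hence $\pm(M_{k-1}-M_k)\ge ce_kM_k$, and $M_0\asymp\Psi_g(1)$. It follows that
\[
\Psi_{\delta+f}(1)\gtrsim\delta^{\alpha/2}\prod_{k=1}^N(1+ce_k),\qquad\Psi_{\delta-f}(1)\lesssim\delta^{\alpha/2}\prod_{k=1}^N(1-ce_k).
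\]
Let $\delta\downarrow0$ and then $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:frac}(ii)]
Let $x\in D_s$ and $\delta:=\delta_{D_s}(x)$. If $\delta>r_0$, then $g^\pm_{s,x}\ge c$ on $[0,t_0]$ by \eqref{e:dist}, and both boundary factors are comparable to $1$. Let $\delta\le r_0$, and let $z\in\partial D_s$ be nearest to $x$. Then $x=z+\delta n$, where $n$ is the inward normal at $z$. By \eqref{e:dir},
\begin{equation}\label{e:xz}
\delta/(2\Lambda)\le\varphi(s\pm u,z+\delta n)-\varphi(s\pm u,z)\le\Lambda\delta\qquad\hbox{for }u\le t_0 .
\end{equation}

Assume \eqref{e:Dini}, and let $f(u):=\Lambda\max_{|v|\le u\wedge t_0}|\varphi(s+v,z)|$. By \eqref{e:dist}, $\mathcal I(f)\le C$, and hence $f(u)\lesssim u^{1/\alpha}$. By \eqref{e:xz}, $2c\delta-f\le g^\pm_{s,x}\le C\delta+f$ on $[0,t_0]$. The function $\tilde f:=(f-c\delta)^+$ vanishes near $0$, and $c\delta-\tilde f\le g^\pm_{s,x}\le C'\delta+\tilde f$. Proposition \ref{P:CM} now gives
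\[
\Psi_{c\delta}(u)\lesssim\Psi_{g^\pm_{s,x}}(u)\lesssim\Psi_{C'\delta}(u).
\]
Moreover $h_{s,s+u}(x)\vee h_{s-u,s}(x)\lesssim f(u)\lesssim u^{1/\alpha}$. So \eqref{e:class} follows from \eqref{e:prod}, part (i) and \eqref{e:Bing}.

Conversely, assume \eqref{e:class}. Reversing time if necessary, let $D_t$ be increasing. Integrating \eqref{e:class} in either variable gives $S_{s,x}(t_0)\asymp\wh S_{s,x}(t_0)\asymp1\wedge\delta_{D_s}(x)^{\alpha/2}$. Fix $z\in\partial D_s$ with inward normal $n$. The functions $\omega^\pm(u):=\dist(z,\partial D_{s\pm u})$ are continuous, bounded and non-decreasing on $[0,t_0]$. Also $\omega_{s,z}=\omega^+\vee\omega^-$ and $\pm\varphi(s\pm u,z)\asymp\omega^\pm(u)$. For $x=z+\delta n$ with $\delta$ small, \eqref{e:xz} holds and $\delta_{D_s}(x)\asymp\delta$. So part (i) gives
\[
\Psi_{c\delta+c\omega^+}(t_0)\lesssim\delta^{\alpha/2}\lesssim\Psi_{C\delta-c\omega^-}(t_0).
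\]
Scale $t_0$ to $1$, and let $f$ be either of the rescaled functions $c\omega^\pm$. By Lemma \ref{L:conv}, its integral $\mathcal J$ is bounded uniformly in $(s,z)$.

If $f(u)=Lu^{1/\alpha}$ with $L>1$, then $f(v)\ge v^{1/\alpha}$ for $u\le v\le1\wedge L^\alpha u$. Hence $L^\alpha\wedge u^{-1}\le e^{\mathcal J}$. As $f$ is bounded, we conclude that $f(u)\lesssim u^{1/\alpha}$. Thus $\int_0^1f(u)u^{-1-1/\alpha}du\lesssim\mathcal J$, which gives \eqref{e:Dini}.
\end{proof}

\section{Smooth motion}\label{S:7}

Two events that are increasing in the path of $\xi$ are positively correlated. This is the Harris--FKG inequality for the Poisson process of jumps \cite[Theorem 20.4]{LP}.

\begin{lemma}\label{L:mult}
The limit in \eqref{e:gamma} exists. Let $0\le q<1/\alpha$ and $|a|\le K$. Let $g$ be continuous with $g(0)>0$, $g\ge-K$ on $[0,1]$, and $|g(u)-au^{1/\alpha}|\le Ku^q$ for $u\ge1$. Then, with constants depending only on $\alpha,q,K$,
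\[
\Psi_g(t)\asymp\Psi_g(1)\,t^{-\gamma(a)}\qquad\hbox{for }t\ge1 .
\]
Moreover $\gamma(0)=1/2$, and $\gamma(a)=\frac12-\frac1\pi\arctan a$ if $\alpha=1$.
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_a$. By Proposition \ref{P:CM}, adding a term $O(u^q)$ to the curve in \eqref{e:gamma} changes $\Pi(t)$ by a bounded factor. So the Harris--FKG inequality and scaling give
\[
\Psi_g(t)\gtrsim\Psi_g(1)\Pi(t),\qquad\Pi(\lambda t)\ge\Pi(\lambda)\Pi(t)\qquad\hbox{for }\lambda,t\ge1 .
\]
Let $g_a(u):=au^{1/\alpha}+(1-u)^+$. Then $\Psi_{g_a}(1)\ge\Psi_{g_{-K}}(1)>0$. By \eqref{e:1d}, $m_{g_a}'(t)\ge\beta\,m_{g_a}(t)/t$ almost everywhere, for some $\beta\in(0,1)$. Hence $\Pi(t)\ge\Psi_{g_a}(t)\gtrsim t^{\beta-1}$.

Let $F(z):=\P(g(u)+z+\xi_u-\xi_1>0\hbox{ on }[1,t])$, which is non-decreasing in $z$. The event $\{\xi_1\ge0\}$ has probability $1/2$ and is independent of later increments. So for $1\le z\le t^{1/\alpha}$, scaling by $z^\alpha$ gives
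\[
F(z)\le2\,\P\big(g+z+\xi>0\hbox{ on }[z^\alpha,t]\big)\lesssim\Pi(t/z^\alpha)\le\frac{\Pi(t)}{\Pi(z^\alpha)}\lesssim z^{\alpha(1-\beta)}\Pi(t).
\]
The final bound also holds for $z>t^{1/\alpha}$, since $F\le1$. By the Markov property, \eqref{e:tail} and \eqref{e:1d},
\[
\Psi_g(t)\le\E[F(\xi_1\vee1);\tau_g>1]\lesssim m_g(1)\Pi(t)\lesssim\Psi_g(1)\Pi(t).
\]
Thus $\Psi_g(t)\asymp\Psi_g(1)\Pi(t)$.

Apply this to $g_a$ and to $\lambda^{-1/\alpha}g_a(\lambda\,\cdot)$. We get $\Psi_{g_a}\asymp\Pi$ and $\Pi(\lambda t)\asymp\Pi(\lambda)\Pi(t)$. By Fekete's subadditive lemma, the limit \eqref{e:gamma} exists and $\Pi(t)\asymp t^{-\gamma(a)}$ with the same constants.

If $a=0$ or $\alpha=1$, then $\xi_u+au^{1/\alpha}$ is a strictly stable process. Taking $g=1+au^{1/\alpha}$ and using \eqref{e:Bing}, we find $\gamma(a)=\P(\xi_1<-a)$.
\end{proof}

\begin{proposition}\label{P:poly}
Let $g(u)=\sum_{0\le k<1/\alpha}a_ku^k+au^{1/\alpha}$ with $a_0>0$ and $|a|\le K$. Define $u_*$ and $H$ as in Theorem \ref{T:frac}(iii). Then \eqref{e:expl} holds for all $u>0$, with constants depending only on $\alpha$ and $K$.
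\end{proposition}

\begin{proof}
Both sides of \eqref{e:expl} are invariant under stable scaling. So we may assume $u_*=1$, that is, $\max_{k<1/\alpha}|a_k|=1$. Let $q$ be the largest integer below $1/\alpha$. For $u\ge1$ we have $H(u)\lesssim u$, and Lemma \ref{L:mult} reduces the claim to $u=1$. By \eqref{e:1d}, it remains to prove that $m_g\asymp\mu$ on $(0,1]$, where
\[
\mu(u):=u\exp\Big(-\int_0^u\frac{H(v)}{v+H(v)}\frac{dv}v\Big).
\]
Note that $m_g/\mu\to1$ at $0$, and that almost everywhere
\begin{equation}\label{e:ode}
\frac{\mu'(u)}{\mu(u)}=\frac1{u+H(u)}\asymp\frac{m_g'(u)}{m_g(u)} .
\end{equation}

Let $L:=4(q+1)$. Remove from $(0,1]$ the points where $|a|u^{1/\alpha}>u^q/4$. Remove also the points where the ratio of two distinct non-zero monomials $|a_j|u^j$, $|a_k|u^k$ lies in $(1/L,L)$. The removed set is a union of boundedly many intervals of bounded $du/u$-measure. On each remaining interval, with endpoints $v<w$, a single monomial $a_ku^k$ is largest in modulus. There $|a_k|u^k\ge u^q$ and $|g(u)-a_ku^k|\le|a_k|u^k/2$. So $g$ has constant sign on the interval. Since $|a_k|w^k\ge w^{1/\alpha}$,
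\begin{equation}\label{e:dom}
|g(u)|\ge\tfrac12w^{1/\alpha}(u/w)^q\qquad\hbox{for }v<u\le w .
\end{equation}
It suffices to show that $m_g/\mu$ varies by a bounded factor on each of these boundedly many intervals. For the removed intervals this follows from \eqref{e:ode}. If $g<0$ on $[v,w]$, it follows from \eqref{e:ode} as well, because \eqref{e:dom} gives $\int_v^wdu/H(u)\le2^\alpha/(1-q\alpha)$.

Let $g>0$ on $[v,w]$. Then $H$ is constant there, and so is $\mu(u)/(u+H(u))$. Since $m_g(u)/(u+H(u))\asymp\Psi_g(u)$, we only need $\Psi_g(w)\gtrsim\Psi_g(v)$. By \eqref{e:1d}, $\P(\tau_g>v,\xi_v\ge0)\gtrsim\Psi_g(v)$. The Markov property at $v$, \eqref{e:dom} and scaling give
\[
\Psi_g(w)\gtrsim\Psi_g(v)\,\P\big(\xi_u>-u^q/2\hbox{ for all }u\in(0,1]\big).
\]
The last probability is positive. Indeed, by Lemma \ref{L:basic}(i) and $\sum_j2^{-j(1-q\alpha)}<\infty$, there is $u_0>0$ such that $|\xi_u|<u^q/4$ on $(0,u_0]$ with probability at least $1/2$. Lemma \ref{L:basic}(ii) handles the increments on $[u_0,1]$.
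\end{proof}

\begin{proof}[Proof of Theorem \ref{T:frac}(iii)]
Let $N:=\lfloor1/\alpha\rfloor$, and let $P$ be the Taylor polynomial of $g$ of degree $N$. Then $|g(u)-P(u)|\lesssim u^{N+1}$, and $(N+1)\alpha>1$. Proposition \ref{P:stab} in dimension one, with $Y=g+\xi$ and reference curve $P$, gives $m_g\asymp m_P$ on $(0,t_0]$. Also $R_g\asymp R_P$ there, so $\Psi_g\asymp\Psi_P$ by \eqref{e:1d}. Proposition \ref{P:poly} now yields \eqref{e:expl} with $H$ computed from $P$.

Finally, the integrand in \eqref{e:expl} is $v^{-1}\chi\big(v^{-1/\alpha}H(v)^{1/\alpha}\big)$, where $\chi(x)=x^\alpha/(1+x^\alpha)$ is H\"older continuous on $[0,\infty)$. Passing from $P$ to $g$ changes the argument of $\chi$ by $O(v^{N+1-1/\alpha})$. Hence it changes the integral by a bounded amount. This completes the proof.
\end{proof}

\end{document}
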